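\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\gh}{\mathscr{H}}
\newcommand{\gr}{\mathscr{R}}
\newcommand{\gG}{\mathscr{G}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title[Prefix-closed normal forms]{Prefix-closed normal forms for automatic groups and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an automatic structure for a group, we construct another whose language is closed under prefixes and contains exactly one word for each element. This answers a question of Epstein, Cannon, Holt, Levy, Paterson and Thurston. The same holds for biautomatic and for asynchronously automatic groups, so all of these groups are autostackable. A monoid has such a structure if and only if it is prefix-automatic. We give an automatic monoid that is not prefix-automatic, which answers a question of Otto in the negative.
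\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Computation in a finitely generated group or monoid usually starts with a choice of normal forms. The irreducible words of a finite complete rewriting system are a model choice. They form a regular language, each element is represented once, and a prefix of a normal form is again a normal form. The last two properties say that the normal forms are the paths in a spanning tree of the Cayley graph, which is what allows one to argue and compute by induction along them.

Automatic structures \cite{Epstein,CRRT} are the other main source of regular normal forms. An automatic structure for a group can be given unique representatives by discarding words, and it can be made prefix-closed by adding words. Each operation may undo the other, and Epstein et al.\ asked in 1992 whether every automatic group has a structure with both properties; see \cite[Section~2.5]{Epstein}. The answer is positive for shortlex automatic groups, such as hyperbolic groups \cite{Epstein} and Coxeter groups \cite{BrinkHowlett}. To our knowledge the general case has remained open. Brittenham, Hermiller and Holt \cite{BHH} had to assume both properties in order to prove that an automatic group is autostackable. In 1998 Otto asked the question for all automatic monoids, in the second part of Problem~91 of the RTA list \cite{Otto}; see also \cite{OSKM}.

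Here we answer both questions. Our constructions resemble the rewriting method that Gray, Malheiro and Pride \cite{GMP}, building on Ru\v{s}kuc \cite{Ruskuc}, apply to Sch\"utzenberger groups. They carry an index along a word and replace each piece of the word by a Schreier generator, which leads from one chosen representative to the next. They need only finitely many indices that are both reachable from the start and able to reach the target. We use this scheme in Section~\ref{sec_schutz}. In our main constructions the indices are states of automata, and the difficulty is that the points through which the rewritten words pass must be chosen so that different routes never meet, and a finite automaton must be able to make the choice.

The results are stated in Section~\ref{sec_main}, and the facts about automata that we need are collected in Section~\ref{sec_prelims}. Section~\ref{sec_sync} treats automatic groups and prefix-automatic monoids, and Section~\ref{sec_async} treats asynchronously automatic groups. The counterexample is in Section~\ref{sec_example}. In Section~\ref{sec_schutz} we return to Sch\"utzenberger groups.

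\section{Statement of main results}
\label{sec_main}

An \emph{alphabet} for a monoid $M$ is a finite set $A$ with a surjective homomorphism $A^*\to M$, $w\mapsto\ov w$. We call $\ov w$ the \emph{value} of $w$. A language $L\subseteq A^*$ is a \emph{cross-section} if it maps bijectively to $M$. It is \emph{prefix-closed} if it equals the set $\Pref(L)$ of all prefixes of its words. A relation on words is \emph{synchronous} if it is recognised by a finite automaton that reads the words in parallel, the shorter ones being padded on the right.

An \emph{automatic structure} for $M$ is a pair $(A,L)$, where $L$ is a regular language mapping onto $M$ and
\[
L_s=\{(u,v)\in L\times L:\ov u\,s=\ov v\}
\]
is synchronous for every $s\in M$. It suffices to require this for $s=1$ and for the values of the letters. A structure for a group is \emph{biautomatic} if the corresponding relations for left multiplication are synchronous too. Following Silva and Steinberg \cite{SilvaSteinberg}, an automatic structure is \emph{prefix-automatic} if
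\[
\{(u,v)\in L\times\Pref(L):\ov u=\ov v\}
\]
is synchronous. A monoid is given each of these names when it has a structure of that kind. Asynchronously automatic groups are recalled in Section~\ref{sec_prelims}.

\begin{thm}
\label{thm_groups}
Let $G$ be a group.
\begin{enumerate}[\upshape(i)]
\item If $G$ is automatic (respectively, biautomatic), then it has an automatic (respectively, biautomatic) structure whose language is a prefix-closed cross-section.
\item If $G$ is asynchronously automatic, then it has an asynchronously automatic structure whose language is a prefix-closed cross-section.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm_monoids}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item A monoid has an automatic structure whose language is a prefix-closed cross-section if and only if it is prefix-automatic. In particular, every right cancellative automatic monoid has such a structure.
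\item There is an automatic monoid that is not prefix-automatic. It has no prefix-closed automatic structure over any alphabet.
\end{enumerate}
\end{thm}

Some comments on the scope of these statements are in order.

\smallskip
\noindent$\bullet$ The constructions enlarge the alphabet. We do not know whether Theorem~\ref{thm_groups} holds over every prescribed generating set.

\smallskip
\noindent$\bullet$ The new structure stays close to the given one. In the synchronous case, every binary relation on $M$ that is synchronous in the old normal forms is synchronous in the new ones (Theorem~\ref{thm_sync}). In the asynchronous case the two cross-sections are equivalent in the sense of Neumann and Shapiro \cite{NS} (Theorem~\ref{thm_async}).

\smallskip
\noindent$\bullet$ Theorem~\ref{thm_monoids}(ii) answers Otto's question and separates the class of monoids introduced in \cite{SilvaSteinberg} from the automatic monoids. We do not know a finitely presented example. The first part of Problem~91, which asks whether automatic groups have finite complete rewriting systems, is not addressed here.

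\smallskip
Autostackable groups were introduced in \cite{BHH}. They are the groups that have a synchronously regular, bounded, convergent prefix-rewriting system. It is proved in \cite{BHH} that a group is autostackable if it has an asynchronously automatic structure whose language is a prefix-closed cross-section. So Theorem~\ref{thm_groups} has the following consequence.

\begin{cor}
Every asynchronously automatic group, and hence every automatic group, is autostackable.
\end{cor}

Our last result has the hypotheses of \cite[Theorem~1]{GMP}.

\begin{cor}
\label{cor_schutz}
Let $S$ be an automatic monoid, let $H$ be an $\gh$-class contained in the $\gr$-class $R$, and let $e\in S$ satisfy $xe=x$ for all $x\in H$. Suppose that
\begin{enumerate}[\upshape(a)]
\item $R$ contains finitely many $\gh$-classes, and
\item only finitely many $\gr$-classes $R'$ satisfy $se\in R'$ and $s'R'\subseteq R$ for some $s,s'\in S$.
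\end{enumerate}
Then the Sch\"utzenberger group of $H$ has an automatic structure whose language is a prefix-closed cross-section.
\end{cor}

\section{Preliminaries}
\label{sec_prelims}

\subsection*{Words and relations}

We write $\eps$ for the empty word and $w[i]$ for the prefix of $w$ of length $i$, with $w[i]=w$ when $i\geq|w|$. Alphabets and state sets are assumed to be totally ordered. A binary relation on words is \emph{rational} if it is recognised by a nondeterministic two-tape automaton whose heads move independently from left to right. We use the following standard facts; see \cite[Chapter~1]{Epstein} and \cite{FS}.

\begin{enumerate}[(F1)]
\item A relation that is first-order definable from regular languages and synchronous relations is synchronous, and a language so defined is regular. The prefix order, the shortlex order and equality of length are synchronous.
\item The image of a regular language under a rational relation is regular. A rational relation in which the lengths of related words differ by a bounded amount is synchronous.
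\item If a synchronous equivalence relation has finite classes, then the lengths of equivalent words differ by a bounded amount.
\item Fix $N\geq1$, and let $\beta(w)$ be obtained by cutting $w$ from the left into blocks of length $N$, the last possibly shorter, and regarding each block as a letter. If $E$ is synchronous then so is $\beta(E)=\{(\beta(u),\beta(v)):(u,v)\in E\}$.
\end{enumerate}
Fact (F3) follows by pumping the overhanging part of the longer word. For (F4) one reads $N$ pairs of letters at a time.

\subsection*{Prefixes of normal forms}

Whenever $L$ is a regular language, we put $P=\Pref(L)$ and fix a deterministic automaton for $L$ with state set $Q$. We write $q(u)$ for the state reached on reading $u$, and $P_q=\{u\in P:q(u)=q\}$. The next two lemmas are well known.

\begin{lem}
\label{lem_states}
Let $L$ be a regular cross-section of a monoid. If $u,v\in P$ satisfy $q(u)=q(v)$ and $\ov u=\ov v$, then $u=v$. Hence each element is the value of at most $|Q|$ words of $P$.
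\end{lem}

\begin{proof}
Choose $z$ with $uz\in L$. Then $vz\in L$ and $\ov{uz}=\ov{vz}$, so $uz=vz$.
\end{proof}

\begin{lem}
\label{lem_basic}
Let $(A,L)$ be an automatic structure for $M$.
\begin{enumerate}[\upshape(i)]
\item $L$ contains a regular cross-section. This is the language of an automatic structure, which is prefix-automatic or biautomatic if $(A,L)$ is.
\item If $(A,L)$ is prefix-automatic, then for each $s\in M$ the relation
$E_s=\{(u,v)\in P\times P:\ov u\,s=\ov v\}$
is synchronous.
\item If $M$ is right cancellative, then $(A,L)$ is prefix-automatic.
\end{enumerate}
\end{lem}

\begin{proof}
All three parts use (F1). For (i), keep the shortlex least word of each value and restrict the relations. For (ii), compose $L_s$ on both sides with the relation of equal value between $L$ and $P$.

For (iii), choose for each $q$ with $P_q\neq\varnothing$ a word $z_q$ with $P_qz_q\subseteq L$, and put $s_q=\ov{z_q}$. For $u\in L$ and $v\in P_q$, cancellation shows that $\ov u=\ov v$ if and only if $(u,vz_q)\in L_{s_q}$.
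\end{proof}

\subsection*{Asynchronously automatic groups}

Fix a left-invariant word metric $d$ on a finitely generated group $G$. Two words $u,v$, possibly over different alphabets for $G$, are \emph{$K$-close} if there are non-decreasing surjections $f,g:\mathbb N\to\mathbb N$ with
\[
d\bigl(\ov{u[f(t)]},\ov{v[g(t)]}\bigr)\leq K\qquad\text{for all }t\in\mathbb N=\{0,1,2,\dots\}.
\]
If $u,v$ are $K$-close and $v,w$ are $K'$-close, then a common reparametrisation shows that $u,w$ are $(K+K')$-close. A language has the \emph{asynchronous fellow traveller property} if for every $r$ there is a $K$ such that any two of its words whose values are at distance at most $r$ are $K$-close.

We use the following characterisation; see \cite[Chapter~7]{Epstein} and \cite{NS}. Every asynchronously automatic group has a regular cross-section with the asynchronous fellow traveller property. Conversely, every such cross-section is the language of an asynchronously automatic structure.

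\section{A cross-section for a prefix-automatic monoid}
\label{sec_sync}

Throughout this section $(A,L)$ is a prefix-automatic structure for $M$, and $L$ is a cross-section. By Lemmas~\ref{lem_states} and~\ref{lem_basic}(ii) and (F3), there is an integer $D\geq1$ such that
\begin{equation}
\label{eq_D}
u,v\in P,\quad \ov u=\ov v\quad\Longrightarrow\quad \bigl||u|-|v|\bigr|<D.
\end{equation}
The construction has four steps.
\begin{enumerate}[(I)]
\item We show that a word of $P$ can go on to collide with only boundedly many words of the same length, its rivals.
\item We colour $P$ by a finite automaton so that distinct rivals have different colours.
\item We use the colours to select certain words of $P$, the stations. Words of different colours reach their next stations at different times.
\item We rewrite words so that they step directly from one station to the next.
\end{enumerate}

\subsection*{(I) Rivals}

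Call $u,v\in P$ \emph{rivals}, and write $u\sim v$, if $|u|=|v|$ and $(ux,vy)\in E_1$ for some $x,y\in A^*$. This relation is reflexive and symmetric, but need not be transitive.

\begin{lem}
\label{lem_rivals}
The relation $\sim$ is synchronous, and $u\sim v$ implies $u[i]\sim v[i]$ for all $i$. There is a constant $\Delta$ such that every word of $P$ has at most $\Delta$ rivals, counting itself.
\end{lem}

\begin{proof}
The first two claims follow from (F1) and the definition. Fix a deterministic automaton for $E_1$ and a word $u\in P$. To each rival $v$ of $u$ assign the pair consisting of $q(v)$ and the state that this automaton reaches on $(u,v)$. It suffices to show that this assignment is injective.

Suppose that $v$ and $v'$ receive the same pair, and choose $x,y$ with $(ux,vy)\in E_1$. Since $|u|=|v|=|v'|$, the automaton also accepts $(ux,v'y)$. So $vy$ and $v'y$ are words of $P$ with the same value and the same state. Lemma~\ref{lem_states} gives $v=v'$.
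\end{proof}

\subsection*{(II) A regular colouring}

We distinguish two rivals by their letters at the first position where they differ, an idea familiar from the colouring algorithm of Cole and Vishkin \cite{CV}. A finite automaton cannot store that position. We therefore give positions names from a finite set and reuse a name once it is no longer needed, much as in Safra's construction \cite{Safra}.

\begin{lem}
\label{lem_colour}
There is a map $\chi$ from $P$ to a finite set such that every fibre of $\chi$ is regular, and $\chi(u)\neq\chi(v)$ whenever $u$ and $v$ are distinct rivals.
\end{lem}

\begin{proof}
Fix a complete deterministic automaton over $A\times A$ that recognises $\sim$, and let $s(u,v)$ be its state after reading $(u,v)$. By induction on $|u|$ we define, for $u\in P$, a set $\Sigma(u)$ of triples and a number $\rho(u)\in\{1,\dots,\Delta\}$.

Let $v\neq u$ be a rival of $u$. Let $w$ be the longest common prefix of $u$ and $v$, and let $a$ be the letter of $u$ that follows $w$. Then $v$ contributes the triple
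\[
\bigl(s(u,v),\ \rho(w),\ a\bigr),
\]
and $\Sigma(u)$ is the set of all triples contributed in this way. Let $\rho(u)$ be the least positive integer that is not the middle entry of a triple in $\Sigma(u)$. There are at most $\Delta-1$ triples, so $\rho(u)\leq\Delta$. Put
\[
\chi(u)=\{(i,a):(s,i,a)\in\Sigma(u)\text{ for some }s\}.
\]

We claim that $\chi(u)$ contains at most one pair with any given first entry. Let $v$ and $v'$ be rivals of $u$, both different from $u$, whose longest common prefixes with $u$ have lengths $p\leq p'$. If $p=p'$, they contribute the same pair. If $p<p'$, then $u[p']$ and $v[p']$ are distinct rivals with longest common prefix $u[p]$. So $\rho(u[p])$ is a middle entry in $\Sigma(u[p'])$, and hence $\rho(u[p'])\neq\rho(u[p])$. This proves the claim.

Now let $u,v$ be distinct rivals with longest common prefix $w$, followed by $a$ in $u$ and by $b\neq a$ in $v$. Then $(\rho(w),a)\in\chi(u)$ and $(\rho(w),b)\in\chi(v)$. By the claim, $\chi(u)\neq\chi(v)$.

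It remains to prove regularity. Suppose $ua\in P$ with $a\in A$. By Lemma~\ref{lem_rivals}, every rival of $ua$ has the form $vb$ with $v\sim u$ and $b\in A$. Separating the cases $v\neq u$ and $v=u$, we see that $\Sigma(ua)$ consists of those triples among
\begin{align*}
&\bigl(s\cdot(a,b),\ i,\ x\bigr) &&\text{for }(s,i,x)\in\Sigma(u),\ b\in A,\\
&\bigl(s(u,u)\cdot(a,b),\ \rho(u),\ a\bigr) &&\text{for }b\in A\setminus\{a\},
\end{align*}
whose first entry is an accepting state. The number $\rho(u)$ is determined by $\Sigma(u)$. So the pair $(s(u,u),\Sigma(u))$, which has finitely many possible values, can be updated letter by letter. It determines $\chi(u)$.
\end{proof}

\subsection*{(III) Stations}

Number the colours $1,\dots,k$ and put $N=(k+1)D$. A word $w\in P$ is a \emph{station} if $w=\eps$ or
\[
|w|=mN+\chi(w[mN])\,D\qquad\text{for some }m\geq0.
\]
In the second case $mN<|w|<(m+1)N$, and we call $w[mN]$ the \emph{base} of $w$. The set of stations is the regular language
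\[
V=\{\eps\}\cup\bigcup_{c=1}^k\Bigl(P\cap\bigl(\chi^{-1}(c)\cap(A^N)^*\bigr)A^{cD}\Bigr).
\]
For a non-empty word $w\in P$, let $w^-$ be the longest proper prefix of $w$ that is a station.

\begin{lem}
\label{lem_stations}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item A word $w\in P$ has either $\lfloor|w|/N\rfloor$ or $\lfloor|w|/N\rfloor+1$ non-empty prefixes that are stations. If $w\neq\eps$ then $|w|-|w^-|<2N$.
\item If $u,v$ are stations with $\ov u=\ov v$, then either both are empty, or both are non-empty and $u^-=v^-$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For each $m$, at most one prefix of $w$ of length strictly between $mN$ and $(m+1)N$ is a station. Exactly one is if $(m+1)N\leq|w|$. Both statements follow.

(ii) The lengths of $u$ and $v$ are multiples of $D$, so they are equal by \eqref{eq_D}. Suppose that this length is $mN+cD$ with $1\leq c\leq k$. The bases $u[mN]$ and $v[mN]$ are rivals, and both have colour $c$. By Lemma~\ref{lem_colour} they are equal. Each of $u^-$ and $v^-$ is the longest station that is a prefix of this common base.
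\end{proof}

\subsection*{(IV) The rewriting mapping}

Let $F$ be the set of words of $L$ whose value is not the value of a station, and put $W=V\cup F$. Then $F$ and $W$ are regular by (F1), and $W$ maps onto $M$. Introduce the alphabet
\[
B=\{b[y]:y\in A^+,\ |y|<2N\},\qquad \ov{b[y]}=\ov y.
\]
For a non-empty word $w\in W$, let $\ell(w)$ be the shortlex least word $y\in A^+$ with $\ov{w^-}\,\ov y=\ov w$. Its length is less than $2N$ by Lemma~\ref{lem_stations}(i). Define $\phi:W\to B^*$ by
\[
\phi(\eps)=\eps,\qquad \phi(w)=\phi(w^-)\,b[\ell(w)],
\]
and put $L'=\phi(W)$.

\begin{thm}
\label{thm_sync}
The language $L'$ is a regular prefix-closed cross-section of $M$. If $\Theta\subseteq M\times M$ and the relation
$\Theta_L=\{(u,v)\in L\times L:(\ov u,\ov v)\in\Theta\}$
is synchronous, then so is the corresponding relation $\Theta_{L'}$ on $L'$.
\end{thm}

\begin{proof}
By induction $\ov{\phi(w)}=\ov w$, so $L'$ maps onto $M$. Every proper prefix of $\phi(w)$ is the image of a station, so $L'$ is prefix-closed.

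Suppose $u,v\in W$ have the same value. If one lies in $F$ then so does the other, and $u=v$ because $L$ is a cross-section. Otherwise both are stations. By Lemma~\ref{lem_stations}(ii), either both are empty, or $u^-=v^-$ and hence $\ell(u)=\ell(v)$. In every case $\phi(u)=\phi(v)$. So $L'$ is a cross-section.

Each of the finitely many sets $W_y=\{w\in W\setminus\{\eps\}:\ell(w)=y\}$ is regular, by (F1) and Lemma~\ref{lem_basic}(ii). Take one deterministic automaton whose state decides membership in $V$, in $F$ and in every $W_y$. As it reads $w$, let it output $b[y]$ each time the prefix read lies in $V\cap W_y$. At the end, let it output $b[y]$ if $w\in F\cap W_y$. For $w\in W$ the output is $\phi(w)$. Hence, with $\beta$ as in (F4), the relation
\[
\Gamma=\{(\beta(w),\phi(w)):w\in W\}
\]
is rational. By Lemma~\ref{lem_stations}(i), the lengths of $\beta(w)$ and $\phi(w)$ differ by at most $2$. So $\Gamma$ is synchronous by (F2).

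Composing $\beta(E_1\cap(L\times W))$ with $\Gamma$ shows that
\[
\Omega=\{(\beta(u),u'):u\in L,\ u'\in L',\ \ov u=\ov{u'}\}
\]
is synchronous. Its range $L'$ is therefore regular. Finally, $\Theta_{L'}$ is obtained from $\beta(\Theta_L)$ by applying $\Omega$ in both coordinates, so it is synchronous by (F1) and (F4).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_groups}(i) and~\ref{thm_monoids}(i)]
A prefix-closed automatic structure is prefix-automatic by definition. Conversely, given a prefix-automatic structure, pass to a cross-section by Lemma~\ref{lem_basic}(i) and apply Theorem~\ref{thm_sync} to the graphs of the right multiplications. By Lemma~\ref{lem_basic}(iii), this covers all right cancellative automatic monoids, and so all automatic groups. For a biautomatic group, apply Theorem~\ref{thm_sync} to the left multiplications as well.
\end{proof}

\section{A cross-section for an asynchronously automatic group}
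\label{sec_async}

In the asynchronous case \eqref{eq_D} is not available, so collisions cannot be avoided by timing. Instead we use inverses, which allow a rewritten word to leave its original path and return to it.

Let $L\subseteq A^*$ be a regular cross-section of a group $G$ with the asynchronous fellow traveller property. Let $d$ be the word metric given by $A$, let $\gamma(r)$ be the size of a ball of radius $r$, and put $n=|Q|$. Every word of $P$ extends to a word of $L$ by fewer than $n$ letters, so $P$ has the asynchronous fellow traveller property too. Fix $K$ such that words of $P$ with equal values are $K$-close. Define, in this order,
\[
\Delta=n\gamma(K),\qquad T=n(\Delta+1),\qquad m=n\gamma(K+T),\qquad N=m+T+1.
\]

For $U\subseteq P$, let $\sat(U)$ be the set of words of $P$ that have the same value as a word of $U$. The relation of equal value on $P$ is rational, since an automaton can store the difference between the values of the two prefixes read, in the ball of radius $K$. By (F2), $\sat(U)$ is regular whenever $U$ is.

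\subsection*{(I) Choosing representatives}

A \emph{checkpoint} is either $\eps$ or a non-empty word $v\in P$ such that $N$ divides $|v|$ and $vx\in P$ for some $x\in A^N$. Checkpoints form a regular language $C$. For a non-empty checkpoint $v$, the lexicographically least such $x$ depends only on $q=q(v)$, and we call it $x_q$. The \emph{track} of $v$ consists of the words
\[
v_i=v\,x_q[i]\qquad(0\leq i<N).
\]
Different checkpoints have disjoint tracks, because $v$ is the longest prefix of $v_i$ whose length is divisible by $N$.

We assign representatives $\nu(v)\in G$ to the checkpoints by a greedy procedure. Start with $\nu(\eps)=1$. In round $r$, for $r=0,1,\dots,T$, every checkpoint $v$ that is still unassigned \emph{proposes} the word $v_{m+r}$. A proposal succeeds if its value is not yet a representative and its state is least among the proposals of that value in this round. In that case we set $\nu(v)=\ov{v_{m+r}}$. By Lemma~\ref{lem_states}, distinct proposals of equal value have distinct states, so $\nu$ is injective.

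\begin{lem}
\label{lem_success}
Every checkpoint receives a representative.
\end{lem}

\begin{proof}
Suppose that $v$ fails in every round. Then the value of each of $v_m,\dots,v_{m+T}$ is the representative of another checkpoint. By Lemma~\ref{lem_states}, these $n(\Delta+1)+1$ words have at least $\Delta+2$ values. So there are at least $\Delta+1$ non-empty checkpoints $u$ such that
\[
\ov{u_{m+s}}=\ov{v_{m+r}}\qquad\text{for some }r,s\in\{0,\dots,T\}.
\]

Fix such a $u$. The words $u_{m+s}$ and $v_{m+r}$ are $K$-close. Choose a time at which the second is at its prefix $v_m$, and let $u'$ be the prefix of the first at that time. Then $d(\ov{u'},\ov{v_m})\leq K$. Moreover, every prefix of $u_{m+s}$ that extends $u'$ has value within $K$ of one of $\ov{v_m},\dots,\ov{v_{m+r}}$, and so within $K+T$ of $\ov{v_m}$. By Lemma~\ref{lem_states} there are at most $n\gamma(K+T)=m$ such prefixes. Hence $|u_{m+s}|-|u'|<m$, and $u'$ lies on the track of $u$.

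Thus at least $\Delta+1$ disjoint tracks contain a word whose value is within $K$ of $\ov{v_m}$. But $P$ contains at most $n\gamma(K)=\Delta$ such words, a contradiction.
\end{proof}

Define the \emph{connecting element} $p(v)=\ov v^{\,-1}\nu(v)$ of a checkpoint $v$. It has length less than $N$, and $p(\eps)=1$. Let $F$ be the set of words of $L$ whose values lie outside $\nu(C)$.

\begin{lem}
\label{lem_regular}
The set $F$ is regular, and so is each fibre of $p:C\to G$.
\end{lem}

\begin{proof}
At the start of round $r$, let $U_r$ be the set of unassigned checkpoints, and let $Y_r$ be the set of words of $P$ whose values are already representatives. The sets $U_0=C\setminus\{\eps\}$ and $Y_0=\sat(\{\eps\})$ are regular. The proposals and the successful proposals of round $r$ form the sets
\begin{align*}
V_r&=\bigcup_q\,(U_r\cap P_q)\,x_q[m+r],\\
W_r&=\bigcup_q\Bigl((V_r\cap P_q)\setminus\Bigl(Y_r\cup\bigcup_{q'<q}\sat(V_r\cap P_{q'})\Bigr)\Bigr).
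\end{align*}
Moreover,
\[
Y_{r+1}=Y_r\cup\sat(W_r),\qquad
U_{r+1}=\bigcup_q\{v\in U_r\cap P_q:v\,x_q[m+r]\notin W_r\}.
\]
By induction all these sets are regular. We have $F=L\setminus Y_{T+1}$, and $p$ is constant on each set $(U_r\setminus U_{r+1})\cap P_q$.
\end{proof}

\subsection*{(II) The rewriting mapping}

By Lemma~\ref{lem_regular}, there is a deterministic automaton, with state set $\Lambda$ and initial state $\lambda_0$, whose state decides membership in $C$ and in $F$ and determines $p$ on $C$. Write $p_\lambda$ for the connecting element of the checkpoints with state $\lambda$. Take as alphabet $B$ the ball of radius $3N$ in $G$. Whenever $y\in A^N$ and both $\lambda$ and $\lambda\cdot y$ are states of checkpoints, $B$ contains the Schreier generator
\[
b[\lambda,y]=p_\lambda^{-1}\,\ov y\,p_{\lambda\cdot y}.
\]
As in \cite[Section~4]{GMP}, define
\[
\phi(\lambda,\eps)=\eps,\qquad\phi(\lambda,yw)=b[\lambda,y]\,\phi(\lambda\cdot y,w)\quad(y\in A^N).
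\]
A prefix of a checkpoint whose length is divisible by $N$ is a checkpoint. So $\phi(v)=\phi(\lambda_0,v)$ is defined for all $v\in C$. Its value is $\nu(v)$, since the intermediate connecting elements cancel.

For $w\in F$, write $w=vy$, where $v$ is the longest prefix of $w$ that is a checkpoint. Then $|y|<2N$. Let $\psi(w)$ be the word $\phi(v)$ followed by the letter $p(v)^{-1}\ov y$ of $B$. Its value is $\ov w$. Put $L'=\phi(C)\cup\psi(F)$.

\begin{thm}
\label{thm_async}
The language $L'$ is a regular prefix-closed cross-section of $G$, and $L\cup L'$ has the asynchronous fellow traveller property.
\end{thm}

\begin{proof}
Since $\nu$ is injective, $\phi(C)$ maps bijectively to $\nu(C)$. The set $\psi(F)$ maps bijectively to the rest of $G$. Every proper prefix of a word of $L'$ belongs to $\phi(C)$. So $L'$ is a prefix-closed cross-section.

The language $\phi(C)$ is accepted by the nondeterministic automaton with initial state $\lambda_0$ whose states are the states of checkpoints, all accepting, and which has an edge labelled $b[\lambda,y]$ from $\lambda$ to $\lambda\cdot y$. Whether $vy$ lies in $F$ and has $v$ as its longest checkpoint prefix depends only on $y$ and the state of $v$. So one further accepting state and finitely many edges give an automaton for $L'$.

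Let $w'$ be $\phi(w)$ with $w\in C$, or $\psi(w)$ with $w\in F$. For every $t$, the values of $w[t]$ and $w'[\lfloor t/N\rfloor]$ are at distance at most $2N$. Thus every word of $L'$ is $2N$-close to a word of $P$. The asynchronous fellow traveller property therefore passes from $P$ to $L\cup L'$.
\end{proof}

Together with the characterisation recalled in Section~\ref{sec_prelims}, this proves Theorem~\ref{thm_groups}(ii).

\section{An automatic monoid that is not prefix-automatic}
\label{sec_example}

In the monoid below, spelling out a long word drives a clock that is not eventually periodic. The last letter of a normal form discards the clock, so an automatic structure need not keep track of it. A prefix-automatic structure would have to.

Define $\tau:\mathbb N^2\to\mathbb N^2$ by
\[
\tau(i,j+1)=(i+1,j),\qquad\tau(i,0)=(0,i+1).
\]
The orbit of $(i,0)$ next meets $\mathbb N\times\{0\}$ after $i+2$ steps, at $(i+1,0)$. So for every $(i,j)$ the set
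\[
T(i,j)=\{s\in\mathbb N:\tau^s(i,j)\in\mathbb N\times\{0\}\}
\]
is infinite and has unbounded gaps. In particular it is not eventually periodic.

Let $A_0=\{a,b,c,t,z\}$ and
\[
X=\{0\}\cup\{e_r:r\in\mathbb N\}\cup\{(r,w,i,j):r,i,j\in\mathbb N,\ w\in\{a,b\}^*\}.
\]
We call $(i,j)$ the \emph{clock} of a quadruple. Let $A_0^*$ act on $X$ on the right as follows, where $x\in\{a,b\}$:
\begin{gather*}
e_r\cdot t=e_{r+1},\qquad e_r\cdot x=(r,x,0,0),\\
(r,w,i,j)\cdot x=(r,wx,\tau(i,j)),\qquad (r,w,i,0)\cdot c=(r,w,i,0),\\
(r+1,\,wba^kba^l,\,i,j)\cdot z=(r,w,k,l).
\end{gather*}
All other products of an element of $X$ with a letter are $0$. Let $M$ be the disjoint union of $A_0^*$ and $X$. Words multiply by concatenation, an element of $X$ is multiplied by a word through the action, and $s\xi=\xi$ for all $s\in M$ and $\xi\in X$. This is the standard extension of a monoid by an act of right zeros, and it is a monoid.

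\begin{lem}
\label{lem_automatic}
The monoid $M$ is automatic.
\end{lem}

\begin{proof}
Add to $A_0$ a letter $h$ with value $e_0$, and put
\[
L=A_0^*\ \cup\ \{hz\}\ \cup\ ht^*\ \cup\ ht^+\{a,b\}^*ba^*ba^*z.
\]
The words $hz$, $ht^r$ and $ht^{r+1}wba^iba^jz$ have the values $0$, $e_r$ and $(r,w,i,j)$. So $L$ is a regular cross-section.

Right multiplication by $h$ is the relation $L\times\{h\}$. A letter of $A_0$ acts on $A_0^*$ by being appended. Its non-zero products on the rest of $L$ are as follows, again with $x\in\{a,b\}$:
\begin{align*}
t:&& ht^r&\mapsto ht^{r+1},\\
x:&& ht^r&\mapsto ht^{r+1}xbbz,\\
x:&& ht^{r+1}wba^iba^{j+1}z&\mapsto ht^{r+1}wxba^{i+1}ba^jz,\\
x:&& ht^{r+1}wba^ibz&\mapsto ht^{r+1}wxbba^{i+1}z,\\
c:&& ht^{r+1}wba^ibz&\mapsto ht^{r+1}wba^ibz,\\
z:&& ht^{r+2}wba^iba^jz&\mapsto ht^{r+1}wz\qquad(w\in\{a,b\}^*ba^*ba^*).
\end{align*}
The first five maps are rational and change length by a bounded amount, so they are synchronous by (F2). The last has regular domain and is the composite of two synchronous operations: deleting one $t$, and replacing a suffix in $ba^*ba^*z$ by $z$. For each letter, the words not covered above form a regular set and are all sent to $hz$. So every multiplication relation is synchronous.
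\end{proof}

\begin{lem}
\label{lem_notprefix}
The monoid $M$ is not prefix-automatic.
\end{lem}

\begin{proof}
Suppose that $(B,L)$ is a prefix-automatic structure. By Lemma~\ref{lem_basic}, we may assume that $L$ is a cross-section, and for each $s\in M$ the language
\[
Z_s=\{v\in\Pref(L):\ov v\,s\neq0\}
\]
is regular.

Let $w\in L$ have value $(0,a^n,0,0)$. Some letter of $w$ has its value in $X$. The prefix ending at the last such letter has the same value as that letter, and so has one of finitely many values. The remaining letters have values in $A_0^*$. Among the letters of $A_0$, only $a$ and $b$ lengthen the second coordinate, and they do so by one. So, for large $n$, more than $|Q|$ of the remaining letters have values involving $a$ or $b$. The automaton for $L$ is in the same state after two of them. This gives a factorisation $w=uyv$ in which $\ov u\in X$, the word $\ov y\in A_0^*$ has $m\geq1$ occurrences of letters from $\{a,b\}$, and $uy^kv\in L$ for all $k\geq0$.

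The elements $\xi_k=\ov{uy^k}$ of $X$ are pairwise distinct, because $L$ is a cross-section. None of them is $0$, since $0\cdot\ov y=0$. As $m\geq1$, the element $\xi_1$ is a quadruple, and every non-zero product of a quadruple with a word is a quadruple. The letter $t$ sends all quadruples to $0$, so it does not occur in $\ov y$. Nor does $z$, since otherwise the first coordinates of $\xi_1,\xi_2,\dots$ would decrease strictly. The letter $c$ fixes each element that it does not send to $0$. Hence, if $(i,j)$ is the clock of $\xi_1$, then the clock of $\xi_{k+1}$ is $\tau^{mk}(i,j)$.

For $0\leq l<m$ and $k\geq0$ it follows that
\[
mk+l\in T(i,j)\iff \xi_{k+1}\cdot a^lc\neq0\iff uy^{k+1}\in Z_{a^lc}.
\]
Since $Z_{a^lc}$ is regular, the last condition is eventually periodic in $k$. So $T(i,j)$ is eventually periodic, a contradiction.
\end{proof}

Lemmas~\ref{lem_automatic} and~\ref{lem_notprefix} prove Theorem~\ref{thm_monoids}(ii).

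\section{An automatic structure for the Sch\"utzenberger group}
\label{sec_schutz}

We keep the hypotheses of Corollary~\ref{cor_schutz}. The Sch\"utzenberger group $\gG$ is the group of permutations of $H$ induced by right multiplication by the elements $s\in S$ with $Hs=H$. It acts simply transitively on $H$. The following data are taken from \cite[Section~4]{GMP}.

Let $H_\lambda$ $(\lambda\in\Lambda)$ be the $\gh$-classes of $R$, with $H_1=H$. By Green's lemma \cite[Chapter~2]{Howie}, there are $p_\lambda,p'_\lambda\in S$ whose right multiplications are mutually inverse bijections $H\to H_\lambda$ and $H_\lambda\to H$. We take $p_1=p_1'=1$. If $H_\lambda s$ meets $R$, then it is an $\gh$-class of $R$, which we denote by $H_{\lambda\cdot s}$.

Let $R_j$ $(j\in J)$ be the $\gr$-classes described in (b), with $e\in R_\eta$ and $R=R_\omega$. Choose $r_j\in R_j$, with $r_\omega=h\in H$, and choose $\kappa_*\in S$ with $e=r_\eta\kappa_*$. Let $(A,L)$ be an automatic structure for $S$ in which $L$ is a cross-section. If $a\in A$ and $\ov aR_j\subseteq R_i$ with $i,j\in J$, write $a*j=i$ and choose $\kappa(a,j)\in S$ with
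\[
\ov a\,r_j=r_{a*j}\,\kappa(a,j).
\]

\begin{proof}[Proof of Corollary~\ref{cor_schutz}]
For a word $w=a_1\cdots a_n$, consider the recursions
\[
j_n=\eta,\quad j_{i-1}=a_i*j_i,\qquad\qquad\lambda_0=1,\quad\lambda_i=\lambda_{i-1}\cdot\kappa_i,
\]
where $\kappa_i=\kappa(a_i,j_i)$ for $i\leq n$ and $\kappa_{n+1}=\kappa_*$. Call $w$ \emph{admissible} if all these terms are defined, $j_0=\omega$ and $\lambda_{n+1}=1$.

The $j_i$ are defined with $j_0=\omega$ exactly when $\ov we\in R$. In that case
\[
\ov we=h\kappa_1\cdots\kappa_{n+1}.
\]
Every partial product $h\kappa_1\cdots\kappa_i$ then lies in $R$, and so in $H_{\lambda_i}$. Thus $w$ is admissible if and only if $\ov we\in H$. Consequently $\ov w\in H$ if and only if $w$ is admissible and $\ov we=\ov w$.

For $w\in L$ with $\ov w\in H$, put
\[
\widehat w=(\lambda_0,a_1,j_1)\cdots(\lambda_{n-1},a_n,j_n)(\lambda_n).
\]
By (a) and (b), these words are over a finite alphabet. Give the $i$th letter the value in $\gG$ induced by $p_{\lambda_{i-1}}\kappa_i\,p'_{\lambda_i}$; this depends only on the letter. The connecting elements cancel as they act, so the value of $\widehat w$ sends $h$ to $\ov w$. Hence the words $\widehat w$ form a cross-section of $\gG$.

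The relation consisting of the pairs $(w,\widehat w)$ is synchronous. It is defined by conditions on adjacent letters and end letters, together with the regular condition $(w,w)\in L_e$. If $s\in S$ induces $g\in\gG$, then right multiplication by $g$ takes the value of $\widehat u$ to that of $\widehat v$ exactly when $(u,v)\in L_s$. By (F1), $\gG$ is automatic, and Theorem~\ref{thm_groups}(i) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrinkHowlett}
B.~Brink and R.~B. Howlett.
A finiteness property and an automatic structure for Coxeter groups.
\emph{Math. Ann.}, 296:179--190, 1993.

\bibitem{BHH}
M.~Brittenham, S.~Hermiller, and D.~Holt.
Algorithms and topology of Cayley graphs for groups.
\emph{J. Algebra}, 415:112--136, 2014.

\bibitem{CRRT}
C.~M. Campbell, E.~F. Robertson, N.~Ru\v{s}kuc, and R.~M. Thomas.
Automatic semigroups.
\emph{Theoret. Comput. Sci.}, 250:365--391, 2001.

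\bibitem{CV}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Inform. and Control}, 70:32--53, 1986.

\bibitem{Epstein}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston.
\emph{Word Processing in Groups}.
Jones and Bartlett, Boston, 1992.

\bibitem{FS}
C.~Frougny and J.~Sakarovitch.
Synchronized rational relations of finite and infinite words.
\emph{Theoret. Comput. Sci.}, 108:45--82, 1993.

\bibitem{GMP}
R.~Gray, A.~Malheiro, and S.~J. Pride.
Homotopy bases and finite derivation type for Sch\"utzenberger groups of monoids.
arXiv:1112.1634, 2011.

\bibitem{Howie}
J.~M. Howie.
\emph{Fundamentals of Semigroup Theory}.
Oxford University Press, 1995.

\bibitem{NS}
W.~D. Neumann and M.~Shapiro.
Equivalent automatic structures and their boundaries.
\emph{Internat. J. Algebra Comput.}, 2:443--469, 1992.

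\bibitem{Otto}
F.~Otto.
Problem 91 (March 1998).
In \emph{The RTA List of Open Problems}.

\bibitem{OSKM}
F.~Otto, A.~Sattler-Klein, and K.~Madlener.
Automatic monoids versus monoids with finite convergent presentations.
In \emph{Rewriting Techniques and Applications}, Lecture Notes in Comput. Sci. 1379, pages 32--46. Springer, 1998.

\bibitem{Ruskuc}
N.~Ru\v{s}kuc.
On finite presentability of monoids and their Sch\"utzenberger groups.
\emph{Pacific J. Math.}, 195:487--509, 2000.

\bibitem{Safra}
S.~Safra.
On the complexity of $\omega$-automata.
In \emph{Proc. 29th IEEE Symposium on Foundations of Computer Science}, pages 319--327, 1988.

\bibitem{SilvaSteinberg}
P.~V. Silva and B.~Steinberg.
A geometric characterization of automatic monoids.
\emph{Q. J. Math.}, 55:333--356, 2004.

\end{thebibliography}

\end{document}
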